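\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{tikz}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Pt}{\mathcal{P}}

\title{Polytopal invariance by folding}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu\le\lambda$ be dominant weights of a root system $\Phi$ with long roots of length
$\sqrt2$, and let $P$ be the part of the parallelepiped between $\mu$ and $\lambda$ that lies in
the dominant chamber shifted by $-\rho$. Libedinsky proved that the isometry class of $P$
determines Lusztig's $q$-weight multiplicity $K^\Phi_{\lambda\mu}(q)$, even across Dynkin types.
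We give a short elementary proof. The sign with which a point contributes to Lusztig's sum is
found by folding that point across the facets of $P$. It is therefore unnecessary to reduce the
sum to a parabolic subgroup, or to find out which walls cut the parallelepiped and how deeply.
\end{abstract}

\maketitle

\section{Introduction}

Kostant's formula \cite{Kostant} writes the weight multiplicities of a complex semisimple Lie
algebra as alternating sums over the Weyl group. Lusztig \cite{Lusztig} introduced a graded
version of these sums. The resulting polynomials generalize the Kostka--Foulkes polynomials and,
up to normalization, are Kazhdan--Lusztig polynomials of affine Weyl groups \cite{Lusztig,Kato}.

Let $\Phi$ be a reduced root system spanning a Euclidean space $V$, with positive roots $\Phi^+$,
Weyl group $W$ and $\rho=\frac12\sum_{\alpha\in\Phi^+}\alpha$. For $\nu\in V$, let
$\Pt^\Phi_q(\nu)$ be the sum of $q^{|A|}$ over all multisets $A$ of positive roots with sum $\nu$.
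For dominant weights $\mu\le\lambda$, Lusztig's polynomial is
\begin{equation}\label{eq:lusztig}
K^\Phi_{\lambda\mu}(q)=\sum_{w\in W}(-1)^{\ell(w)}\,
\Pt^\Phi_q\bigl(w(\lambda+\rho)-(\mu+\rho)\bigr).
\end{equation}
With $C=\R_{\ge0}\Phi^+$ and $\overline D$ the closed dominant chamber, the same data define a
polytope
\[
P^\Phi_{\mu,\lambda}=(\mu+C)\cap(\lambda-C)\cap(\overline D-\rho).
\]
We always scale the metric so that the long roots of each irreducible component have length
$\sqrt2$. Our purpose is to give a simpler proof of the following result
\cite[Theorem~1 and Remark~2]{Lib}.

\begin{theorem}[Libedinsky]\label{thm:main}
Let $\mu\le\lambda$ be dominant weights of $\Phi$, and let $\mu'\le\lambda'$ be dominant weights
of a second root system $\Phi'$, of any type and rank. If there is a distance-preserving bijection
between $P^\Phi_{\mu,\lambda}$ and $P^{\Phi'}_{\mu',\lambda'}$, then
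\[
K^\Phi_{\lambda\mu}(q)=K^{\Phi'}_{\lambda'\mu'}(q).
\]
\end{theorem}

The theorem is a metric counterpart of combinatorial invariance for Kazhdan--Lusztig polynomials,
and it grew out of the study of Bruhat intervals in type $\widetilde A_2$ by Burrull, Libedinsky
and Villegas \cite{BLV}. The polytope $P=P^\Phi_{\mu,\lambda}$ is a parallelepiped cut by some
shifted walls, and the proof in \cite{Lib} passes through numerical invariants, the depths of these
cuts. Using reduced expressions, it restricts \eqref{eq:lusztig} to the parabolic subgroup
attached to the deep cuts, writes every remaining term as a function of the depths, and transports
the result from one root system to the other \cite[\S\S2--3]{Lib}. It then lists all the facets of
$P$ and recovers the depths as distances \cite[\S4]{Lib}. A three-page first version of the proof,
mentioned in \cite[\S1]{Lib}, is described there as following essentially the same plan.

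Our proof needs no depths and no parabolic reduction. We view \eqref{eq:lusztig} as a signed sum
over the points of the parallelepiped. A point of $P$ other than $\lambda$ contributes nothing. A
point outside $P$ lies beyond some facet, and reflecting it in that facet reverses its sign. Thus
every sign can be computed by folding, which is a Euclidean operation
(Proposition~\ref{prop:fold}). We never have to decide which walls give facets. It only remains to
adjust the given isometry so that it matches the weights and the simple roots
(Proposition~\ref{prop:align}).

\subsection*{Sources of the ideas}
Reflecting a $\rho$-shifted weight into the dominant chamber while recording a sign is classical.
It is the mechanism of the Brauer--Klimyk rule \cite[\S24, Exercise~9]{Hum} and of the reflection
principle of Gessel and Zeilberger \cite{GZ}. The fact that these reflections raise the weight is
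also how \cite[Theorem~3.1]{Alt} shows that the nonzero terms of Kostant's formula form an ideal
in the left weak order. What we add is that the facets of $P$ supply all the reflections required.

From \cite[\S4]{Lib} we take three ideas: the parallelepiped is recognized by its pairs of
parallel facets, an edge length determines a root length, and a badly oriented isometry can be
corrected by a symmetry of $P$. Here the first comes down to the remark that a polytope cannot
have three parallel facets, and the symmetry is written down in one step, without decomposing the
Dynkin diagram. Lemma~\ref{lem:partition} is standard and also appears in \cite[\S3]{Lib}. No
result of \cite{Lib} is assumed.

\section{Recovering the signs from the facets}\label{sec:signs}

Let $\alpha_1,\dots,\alpha_n$ be the simple roots and $s_1,\dots,s_n$ the simple reflections.
Recall that $(\alpha_i,\alpha_j)\le0$ for $i\ne j$, that $\langle\rho,\alpha_i^\vee\rangle=1$, and
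that our scaling gives $\|\alpha_i\|^2\in\{2,1,\frac23\}$. We use three further textbook facts.
\begin{enumerate}
\item[(F1)] If $x$ is a strictly dominant weight and $1\ne w\in W$, then $wx\in x-C$ and
$wx\notin\overline D$ \cite[\S13.2, Lemma~A]{Hum}.
\item[(F2)] The roots in the span of $\{\alpha_i:i\in I\}$ are the images of these simple roots
under the group generated by $\{s_i:i\in I\}$ \cite[\S\S1.5, 1.10]{HumCox}.
\item[(F3)] A full-dimensional polytope is the intersection of its facet half-spaces, and each of
them occurs in every presentation of the polytope as a finite intersection of closed half-spaces
\cite[\S8.4]{Schrijver}.
\end{enumerate}

Write $\lambda-\mu=\sum_{i\in I}m_i\alpha_i$, where the $m_i$ are positive integers. Let $U$ be
the span of $\{\alpha_i:i\in I\}$, and put
\[
E=\mu+U,\qquad
\Pi=(\mu+C)\cap(\lambda-C)=\lambda-\sum_{i\in I}[0,m_i]\,\alpha_i,\qquad
\tau_k(v)=\langle v+\rho,\alpha_k^\vee\rangle .
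\]
Every $\tau_k$ is positive at $\lambda$ and at $\mu$. If $k\notin I$, then
$\tau_k\ge\tau_k(\lambda)>0$ on $\Pi$, because $(\alpha_i,\alpha_k)\le0$ for all $i\in I$.
Therefore
\begin{equation}\label{eq:P}
P=\{v\in\Pi:\ \tau_i(v)\ge0\text{ for all }i\in I\}.
\end{equation}

The sets $P$ and $\Pi$ coincide near $\lambda$ and near $\mu$. In particular the affine hull of
$P$ is $E$, and we take all hyperplanes, half-spaces and normals inside $E$. (When $\lambda=\mu$,
the space $E$ is a point and there are no facets.) Since each facet of $\Pi$ contains $\lambda$ or
$\mu$, every facet hyperplane of $\Pi$ is also a facet hyperplane of $P$.

\begin{definition}
A \emph{mirror} is a facet hyperplane of $P$ that is not a facet hyperplane of $\Pi$. Its
\emph{inner side} is the closed half-space that it bounds and that contains $P$.
\end{definition}

\begin{lemma}\label{lem:mirror}
The polytope $P$ consists of the points of $\Pi$ that lie on the inner side of every mirror. The
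inner side of a mirror is $\{\tau_i\ge0\}$ for some $i\in I$, and then $\alpha_i$ is an inner
normal of that mirror.
\end{lemma}

\begin{proof}
Apply (F3) to the presentation \eqref{eq:P}.
\end{proof}

Define the \emph{sign} of a point $v\in V$ by
\[
\varepsilon(v)=
\begin{cases}
(-1)^{\ell(w)}&\text{if }v+\rho=w(\lambda+\rho)\text{ with }w\in W,\\
0&\text{if }v+\rho\notin W(\lambda+\rho).
\end{cases}
\]
By (F1), the function $\varepsilon$ is well defined and vanishes outside $\lambda-C$. As
$\Pt^\Phi_q(v-\mu)$ vanishes for $v$ outside $\mu+C$, formula \eqref{eq:lusztig} becomes the
finite sum
\begin{equation}\label{eq:sum}
K^\Phi_{\lambda\mu}(q)=\sum_{v\in\Pi}\varepsilon(v)\,\Pt^\Phi_q(v-\mu).
\end{equation}

\begin{proposition}[Folding]\label{prop:fold}
Start at a point $v\in\Pi$. As long as the current point lies in $\Pi\smallsetminus P$, reflect it
orthogonally in any mirror whose inner side does not contain it. This process stops after a finite
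number $r$ of steps. If it stops at $\lambda$, then $\varepsilon(v)=(-1)^r$. Otherwise
$\varepsilon(v)=0$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mirror}, a suitable mirror exists at each step, and the step has the form
\[
u\longmapsto u-\tau_i(u)\,\alpha_i=s_i(u+\rho)-\rho,\qquad\text{with }\tau_i(u)<0 .
\]
It multiplies $\varepsilon$ by $-1$ and adds a positive multiple of a simple root to the point.
The points visited are therefore distinct and lie in $\mu+C$. They also lie in the finite set
$W(v+\rho)-\rho$. So the process stops at some $u\in\mu+C$, and
$\varepsilon(v)=(-1)^r\varepsilon(u)$.

If $u\notin\Pi$, then $u\notin\lambda-C$, so $\varepsilon(u)=0$. If $u\in P$, then
$u+\rho\in\overline D$, so (F1) gives $\varepsilon(u)=0$ unless $u=\lambda$. Finally
$\varepsilon(\lambda)=1$.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(1.2cm,0cm)},y={(-0.6cm,1.039cm)},>=stealth,line join=round]
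\draw[gray,dashed] (0,0)--(4,0)--(4,2)--(0,2)--cycle;
\filldraw[fill=blue!10,draw=blue!60!black,thick]
  (0,0)--(1,0)--(4,1.5)--(4,2)--(0.5,2)--(0,1)--cycle;
\draw[red!75!black,very thick] (0.4,-0.3)--(5,2);
\draw[red!75!black,very thick] (-0.2,0.6)--(0.75,2.5);
\foreach \a in {0,...,4}{\foreach \b in {0,1,2}{\fill (\a,\b) circle (1.3pt);}}
\draw[gray] (4,3) circle (1.3pt);
\begin{scope}[->,shorten >=3pt,shorten <=3pt]
\draw[very thick] (4,1) to[bend right=30] (4,2);
\draw[gray] (4,0) to[bend right=35] (4,3);
\draw[gray] (3,0) to[bend right=20] (3,2);
\draw[gray] (2,0) to[bend right=30] (2,1);
\draw[gray] (0,2) to[bend left=30] (1,2);
\end{scope}
\node[below left] at (0,0) {$\mu$};
\node[above] at (4,2) {$\lambda$};
\node at (1.5,1.45) {$P$};
\end{tikzpicture}
\caption{Folding in type $A_2$, with $\mu=0$ and $\lambda=4\alpha_1+2\alpha_2$. The two mirrors
are red. Of the five root lattice points in $\Pi\smallsetminus P$, only $4\alpha_1+\alpha_2$ folds
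onto $\lambda$. Hence
$K_{\lambda\mu}(q)=\Pt_q(4\alpha_1+2\alpha_2)-\Pt_q(4\alpha_1+\alpha_2)=q^6$.}
\label{fig:fold}
\end{figure}

Figure~\ref{fig:fold} shows an example. We turn to the other factor in \eqref{eq:sum}.

\begin{lemma}\label{lem:partition}
The restriction of $\Pt^\Phi_q$ to $U$ depends only on the Euclidean space $U$ and its basis
$\{\alpha_i:i\in I\}$.
\end{lemma}

\begin{proof}
If a sum of positive roots lies in $U$, then so does each summand, since the coefficients of an
$\alpha_k$ with $k\notin I$ cannot cancel. By (F2), the basis determines the roots in $U$. The
positive ones are those with nonnegative coordinates in this basis.
\end{proof}

\section{Recovery of the simple roots from the shape}\label{sec:roots}

We first check that an isometry cannot confuse a mirror with a facet hyperplane of $\Pi$.

\begin{lemma}\label{lem:parallel}
A facet hyperplane of $P$ is a mirror if and only if no other facet hyperplane of $P$ is parallel
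to it. Consequently the set $P\subseteq E$ determines both its mirrors and $\Pi$.
\end{lemma}

\begin{proof}
The facet hyperplanes of $\Pi$ come in parallel pairs. A mirror is not parallel to such a pair,
because $P$ cannot have three parallel facets. Two different mirrors are not parallel either, as
they are orthogonal to different simple roots. For the last assertion, $\Pi$ is the intersection
of those facet half-spaces of $P$ that are not bounded by mirrors.
\end{proof}

From now on, primes denote the objects attached to a second triple $(\Phi',\mu',\lambda')$.

\begin{proposition}\label{prop:align}
If $P$ and $P'$ are isometric, then there is an affine isometry $E'\to E$ that sends
$P',\lambda',\mu'$ to $P,\lambda,\mu$, and whose linear part sends $\{\alpha'_i:i\in I'\}$ onto
$\{\alpha_i:i\in I\}$.
\end{proposition}

\begin{proof}
By polarization, an isometry $P'\to P$ preserves inner products of difference vectors, so it
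extends to an affine isometry of the affine hulls. We use it to identify $E'=E$, $U'=U$ and
$P'=P$. By Lemma~\ref{lem:parallel}, the two triples have the same mirrors, and $\Pi'=\Pi$.

Comparing the edges of $\Pi$ and $\Pi'$, we may relabel so that $I'=I$ and
$m'_i\alpha'_i=\pm m_i\alpha_i$ for all $i$. No quotient of two different elements of
$\{2,1,\frac23\}$ is a rational square, so
\[
m'_i=m_i\qquad\text{and}\qquad\alpha'_i=\pm\alpha_i .
\]
For $i\ne j$, the numbers $(\alpha'_i,\alpha'_j)$ and $(\alpha_i,\alpha_j)$ are nonpositive and
have the same absolute value, so they are equal. Hence the linear map $L:U\to U$ defined by
$L\alpha'_i=\alpha_i$ is orthogonal.

Let $z$ be the center of $\Pi$, and define an isometry $T$ of $E$ by $T(z+u)=z+Lu$. We have
\[
\Pi=z+\sum_{i\in I}\Bigl[-\frac{m_i}2,\frac{m_i}2\Bigr]\alpha_i,\qquad
\lambda=z+\sum_{i\in I}\frac{m_i}2\,\alpha_i,\qquad
\mu=z-\sum_{i\in I}\frac{m_i}2\,\alpha_i,
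\]
and likewise with primes. Thus $T(\Pi)=\Pi$, $T(\lambda')=\lambda$ and $T(\mu')=\mu$.

It remains to see that $T(P)=P$. By Lemma~\ref{lem:mirror}, any given mirror has an inner normal
$\alpha_i$ and also an inner normal $\alpha'_j=\pm\alpha_j$. This forces $j=i$ and
$\alpha'_i=\alpha_i$. So $L$ fixes $\alpha_i$, which gives $(Lu,\alpha_i)=(u,\alpha_i)$ for all
$u\in U$, and $T$ preserves the inner side of the mirror. Since $T$ also preserves $\Pi$, it
preserves $P$.
\end{proof}

\section{Polytopal invariance and two complements}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Identify $E'$ with $E$ by the isometry of Proposition~\ref{prop:align}. The two triples then have
the same $P$, $\lambda$, $\mu$ and $\{\alpha_i:i\in I\}$. By Lemma~\ref{lem:parallel} they have the
same parallelepiped and the same mirrors, so Proposition~\ref{prop:fold} gives
$\varepsilon=\varepsilon'$ on $\Pi$. Lemma~\ref{lem:partition} gives
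$\Pt^\Phi_q=\Pt^{\Phi'}_q$ on $U$. The two sums \eqref{eq:sum} therefore agree term by term.
\end{proof}

Libedinsky also classifies the polytopes up to isometry and computes the polynomial from the
polytope alone \cite[Theorems~3 and~4]{Lib}. Neither result was needed above, but both follow
quickly.

\begin{remark}[The classification]
Put $n_i=\min(\tau_i(\lambda),2m_i)$ for $i\in I$. Then $P$ and $P'$ are isometric if and only if
some bijection $I\to I'$ matches the numbers $(\alpha_i,\alpha_j)$, $m_i$ and $n_i$. Indeed, in
the coordinates $v=\lambda-\sum_jx_j\alpha_j$, the polytope is given by
\[
0\le x_i\le m_i,\qquad
\sum_{j\in I}\langle\alpha_j,\alpha_i^\vee\rangle\,x_j\le\tau_i(\lambda)\qquad(i\in I).
\]
The last sum is at most $2m_i$ on $\Pi$, so $\tau_i(\lambda)$ may be replaced by $n_i$. Hence the
listed numbers determine $P$ up to isometry. Conversely, $n_i/2$ is the largest $t$ with
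$\lambda-t\alpha_i\in P$, so the isometry of Proposition~\ref{prop:align} matches all these
numbers. In the language of \cite{Lib}, the $i$-th wall is cutting when $n_i<2m_i$, and its depth
is then $2m_i-n_i$.
\end{remark}

\begin{remark}[The polynomial of a polytope]
Given only $P$, find $\Pi$ and the mirrors by Lemma~\ref{lem:parallel}. As in \cite[\S5]{Lib},
pick a vertex $\mu'$ of $\Pi$ such that the edge vectors leaving it have pairwise nonpositive inner
products and include an inner normal of each mirror. The vertex $\mu$ is one possible choice. Let
$\lambda'$ be the opposite vertex, and write these edge vectors as $m'_i\alpha'_i$ with
$m'_i\in\Z_{>0}$ and $\|\alpha'_i\|^2\in\{2,1,\frac23\}$. The construction of $T$ in
Proposition~\ref{prop:align} uses no other property of the primed data, so a symmetry of $P$
carries them to the unprimed data. Therefore the sum \eqref{eq:sum}, evaluated from $\lambda'$,
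$\mu'$ and the $\alpha'_i$ by means of Proposition~\ref{prop:fold} and
Lemma~\ref{lem:partition}, equals $K^\Phi_{\lambda\mu}(q)$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{Alt}
P.~X. Anderson, E.~Banaian, M.~J. Ferreri, O.~C. Goff, K.~P. Hadaway, P.~E. Harris, K.~J. Harry,
N.~Mayers, S.~Wang and A.~N. Wilson,
\emph{The support of Kostant's weight multiplicity formula is an order ideal in the weak Bruhat
order}, arXiv:2412.16820.

\bibitem{BLV}
G.~Burrull, N.~Libedinsky and R.~Villegas,
\emph{Shape and class of Bruhat intervals}, arXiv:2507.14033.

\bibitem{GZ}
I.~Gessel and D.~Zeilberger,
\emph{Random walk in a Weyl chamber}, Proc. Amer. Math. Soc. \textbf{115} (1992), 27--31.

\bibitem{Hum}
J.~E. Humphreys,
\emph{Introduction to Lie algebras and representation theory}, Graduate Texts in Mathematics 9,
Springer, 1972.

\bibitem{HumCox}
J.~E. Humphreys,
\emph{Reflection groups and Coxeter groups}, Cambridge University Press, 1990.

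\bibitem{Kato}
S.~Kato,
\emph{Spherical functions and a $q$-analogue of Kostant's weight multiplicity formula},
Invent. Math. \textbf{66} (1982), 461--468.

\bibitem{Kostant}
B.~Kostant,
\emph{A formula for the multiplicity of a weight}, Trans. Amer. Math. Soc. \textbf{93} (1959),
53--73.

\bibitem{Lib}
N.~Libedinsky,
\emph{Polytopal invariance for Lusztig's $q$-weight multiplicities}, arXiv:2610.14275.

\bibitem{Lusztig}
G.~Lusztig,
\emph{Singularities, character formulas, and a $q$-analog of weight multiplicities},
Ast\'erisque \textbf{101--102} (1983), 208--229.

\bibitem{Schrijver}
A.~Schrijver,
\emph{Theory of linear and integer programming}, Wiley, 1986.

\end{thebibliography}

\end{document}
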